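\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFrep}{\mathrm{ZF}{-}}
\newcommand{\ZFCrep}{\mathrm{ZFC}{-}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\title{Kunen's Argument Needs No Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Matthews proved that a model of $\ZFC$ without Power Set, with the
schemes extended to $j$, has no non-trivial, cofinal, $\Sigma_0$-elementary
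self-embedding $j$ for which $V_{\crit(j)}$ is a set. Hayut removed the last
hypothesis. We give a short proof of both results by running Kunen's original
counting argument on a single set supplied by cofinality. The proof has no
division into cases, and it uses neither stationary sets nor the Collection
Scheme.
\end{abstract}

\section{Introduction}

Strong large cardinal axioms ask for an elementary embedding of the universe
into an inner model which closely resembles it. Reinhardt suggested asking for
perfect resemblance, in the form of a non-trivial elementary embedding
\[ j : V \rightarrow V, \]
and Kunen \cite{kun} refuted this in $\ZFC$. His proof takes place among the
subsets of $\lambda = \sup_{n \in \omega} j^n(\crit(j))$, so one may ask what is
left of it when these subsets do not form a set. Without Power Set, Collection is
strictly stronger than Replacement, and we distinguish the resulting theories as
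in \cite{ghj}.

\begin{defn}
The axioms of $\ZFrep$ are Extensionality, Empty Set, Pairing, Union and
Infinity, together with the schemes of Foundation, Separation and Replacement.
Adding that every set can be well-ordered gives $\ZFCrep$, and adding Collection
as well gives $\ZFC^-$. A subscript $j$ indicates that the symbol $j$ may appear
in Separation, Replacement and, where present, Collection.

An embedding $j : V \rightarrow V$ is \emph{cofinal} if every set belongs to a
set of the form $j(Y)$.
\end{defn}

\noindent Matthews \cite{mat} showed that the axiom $\mathrm{I}_1$ yields a model
of $\ZFC^-_j$ in which $j$ is a non-trivial elementary embedding. His main
theorem \cite[Theorem 5.4]{mat} is that, in $\ZFC^-_j$, a non-trivial
$\Sigma_0$-elementary $j : V \rightarrow V$ cannot be cofinal if $V_{\crit(j)}$ is
a set. The proof first obtains full elementarity from a theorem of Gaifman and
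then splits in two. If $\lambda^+$ exists, it follows Woodin's proof of the Kunen
inconsistency, for which Fodor's lemma and Solovay's splitting theorem are
recovered using Collection. If not, it codes every set by a relation on $\lambda$,
concludes that $j$ is definable and applies a version of Suzuki's theorem that
there is no such definable embedding.

Hayut, in a proof presented by Jeon \cite[Section 2.1]{jeo}, showed that
$V_{\crit(j)}$ need not be assumed to exist. He keeps the first of Matthews's two
cases and handles the second by a pigeonhole argument with a derived ultrafilter.
Here we replace both cases by one counting argument. Since Collection is never
needed, we obtain a statement which includes the results of Matthews and Hayut.

\begin{mainthm}
If $V \models (\ZFCrep)_j$ and $j : V \rightarrow V$ is cofinal and
$\Sigma_0$-elementary, then $j$ is the identity.
\end{mainthm}

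\noindent The idea is as follows. By cofinality, $j \restrict \lambda \in j(X)$
for some set $X$ of injections from $\lambda$ to $\lambda$. Label each $x \in X$
with an $\omega$-sequence of its own values, using no label twice. The label of
$j \restrict \lambda$ in $j(X)$ is an $\omega$-sequence of values of $j$, and so
lies in the range of $j$. As the labels are distinct, $j \restrict \lambda$ must
itself lie in the range of $j$, which is impossible.

The counting behind the labels is Kunen's. He used
$2^\lambda = \lambda^{\aleph_0}$ and a recursive choice of distinct
$\omega$-sequences to construct an $\omega$-J\'onsson function on $\lambda$, a
case of a theorem of Erd\H{o}s and Hajnal \cite{eh}, and he then used the closure
of the range of $j$ under $\omega$-sequences. A variant in $\ZFC$ which works
with the induced ultrafilter is due to Shioya \cite{shi}. Applying cofinality to
the image of $\lambda$ under $j$ is a step in Hayut's proof, as is a form of
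Lemma \ref{small}. What we add is that Kunen's recursion only has to run through
$X$, and that $X$ itself provides enough $\omega$-sequences for it to do so. It
then makes no difference whether $\mathcal{P}(\lambda)$, $\lambda^+$ or
$V_{\crit(j)}$ exists. None of the results cited above is used in the proof.

\section{The Range of an Embedding}

This section collects the standard facts that we need, with proofs to confirm
that they hold in our setting. We argue inside $(\ZFrep)_j$, so models need not
be transitive. Replacement suffices for Cartesian products, transitive closures,
ranks and order types, and the extended schemes give induction and recursion for
formulae which mention $j$. By a $\Sigma_1$ formula we mean one of the form
$\exists y \, \varphi$, where $\varphi$ is a $\Sigma_0$ formula of the language
$\{\in\}$.

\begin{prop}\label{sigma one}
A cofinal, $\Sigma_0$-elementary $j : V \rightarrow V$ is $\Sigma_1$-elementary.
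\end{prop}

\begin{proof}
Let $\varphi$ be $\Sigma_0$. If $\varphi(y, \vec{a})$ holds then so does
$\varphi(j(y), j(\vec{a}))$. Conversely, if $\varphi(y, j(\vec{a}))$ holds, take
$Y$ with $y \in j(Y)$. The bounded statement
$\exists y \in j(Y) \, \varphi(y, j(\vec{a}))$ then gives
$\exists y \in Y \, \varphi(y, \vec{a})$.
\end{proof}

\noindent For the rest of this section and the next, fix a non-trivial,
$\Sigma_1$-elementary $j : V \rightarrow V$, and let $\kappa$ be the least rank
of a set moved by $j$.

\begin{prop}\label{critical}
The ordinal $\kappa$ is the least ordinal moved by $j$. It is a limit ordinal
greater than $\omega$, and $\kappa \notin \ran(j)$.
\end{prop}

\begin{proof}
A set $a$ is an ordinal if and only if $j(a)$ is, and $j$ is strictly increasing
on the ordinals, so $j(\alpha) \geq \alpha$. The statement $\rank(a) = \alpha$ is
$\Sigma_1$, being witnessed by the rank function on a transitive set containing
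$a$. Thus $\rank(j(a)) = j(\rank(a))$.

Take $a$ of rank $\kappa$ with $j(a) \neq a$. If $j(\kappa) = \kappa$, then each
$z \in a \cup j(a)$ has rank below $\kappa$ and is therefore fixed, so
$z \in a \leftrightarrow z \in j(a)$. This would give $j(a) = a$, and hence
$j(\kappa) > \kappa$. So $j$ fixes the ordinals below $\kappa$ and sends all other
ordinals above $\kappa$, whence $\kappa \notin \ran(j)$. Lastly, $j$ fixes $0$ and
$\omega$ and commutes with the successor operation, so $\kappa$ is not $0$,
$\omega$ or a successor.
\end{proof}

\noindent If $s$ is a function with domain $\omega$ then so is $j(s)$, and
$j(s)(n) = j(s)(j(n)) = j(s(n))$. That is,
\begin{equation}\label{sequences}
j(s) = j \circ s.
\end{equation}
By Replacement for formulae involving $j$, the increasing sequence given by
$\kappa_0 = \kappa$ and $\kappa_{n+1} = j(\kappa_n)$ is a set. Let $\lambda$ be
its supremum. Applying (\ref{sequences}) to this sequence gives
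$j(\lambda) = \sup_{n} \kappa_{n+1} = \lambda$.

The following observation will be used twice.

\begin{lemma}\label{pull back}
Let $g$ be an injective function with domain $X$, and let $z \in j(X)$. If
$j(g)(z) \in \ran(j)$, then $z = j(x)$ for some $x \in X$.
\end{lemma}

\begin{proof}
Write $j(g)(z) = j(s)$. As $j(s)$ is a value of $j(g)$, elementarity gives some
$x \in X$ with $g(x) = s$. Then $j(g)(j(x)) = j(s) = j(g)(z)$, and $j(g)$ is
injective.
\end{proof}

\section{Choosing Distinct Sequences}

In $\ZFC$ the equation $2^\lambda = \lambda^{\aleph_0}$ holds because $\lambda$
is a strong limit of cofinality $\omega$. We first express being a strong limit
without mentioning power sets. Versions of this lemma appear in
\cite[Section 6]{mat}, for $\kappa$, and in Hayut's proof, for each $\kappa_n$.

\begin{lemma}\label{small}
For each $n \in \omega$, every injective ordinal-indexed sequence of subsets of
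$\kappa_n \times \kappa_n$ has length less than $\kappa_{n+1}$.
\end{lemma}

\begin{proof}
Let $\Phi(\nu)$ be the $\Sigma_1$ formula
\[ \exists f \; \exists \alpha \in \nu \; \big( f \textit{ is an injective
function with domain } \nu \;\wedge\; \forall \xi \in \nu \;
f(\xi) \subseteq \alpha \times \alpha \big). \]
Suppose that $f$ and $\alpha$ witness $\Phi(\kappa)$. Since $j(\alpha) = \alpha$,
the set $j(f)(\kappa)$ is contained in $\alpha \times \alpha$. Its rank is at most
$\alpha + 2 < \kappa$, so it is fixed by $j$. Lemma \ref{pull back} now gives
$\kappa \in \ran(j)$, contrary to Proposition \ref{critical}. Thus
$\Phi(\kappa_0)$ fails and, by $\Sigma_1$-elementarity and induction, so does
every $\Phi(\kappa_{n+1})$. Taking $\alpha = \kappa_n$ gives the lemma.
\end{proof}

\noindent We can now assign the labels. Everything in the next proof is defined
explicitly from one enumeration of $X$ and the sequence of the $\kappa_n$, which
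is why Replacement is enough.

\begin{lemma}\label{labels}
Let $X$ be a well-orderable set of injections from $\lambda$ to $\lambda$. Then
there is an injective function $g$ with domain $X$ such that
$g(x) : \omega \rightarrow \ran(x)$ for every $x \in X$.
\end{lemma}

\begin{proof}
Enumerate $X$ without repetition as $\langle x_\xi : \xi \in \mu \rangle$, with
$\mu$ as small as possible. For each $n$, list the distinct sets of the form
$x_\xi \cap (\kappa_n \times \kappa_n)$ in order of first appearance, and let
$c_\xi(n)$ be the position of $x_\xi \cap (\kappa_n \times \kappa_n)$ in this
list. By Lemma \ref{small}, each $c_\xi$ is a function from $\omega$ to
$\lambda$. The $c_\xi$ are pairwise distinct, because two different subsets of
$\lambda \times \lambda$ differ on some $\kappa_n \times \kappa_n$.

Since $x_\xi$ is injective, the functions $x_\xi \circ c_\eta$ for $\eta \in \mu$
are $\mu$ many distinct $\omega$-sequences from $\ran(x_\xi)$. By recursion on
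$\xi \in \mu$, let $g(x_\xi)$ be the first of them which is not in
$\{ g(x_\zeta) : \zeta \in \xi \}$. There is always such a sequence since, by
minimality, $\mu$ does not inject into $\xi$.
\end{proof}

\section{Non-existence of Cofinal Embeddings}

It remains to look at the label of $j \restrict \lambda$. We do this before
assuming cofinality, since the argument names a particular set at which
cofinality fails.

\begin{theorem}\label{missed}
Suppose that $V \models (\ZFrep)_j$ and that $j : V \rightarrow V$ is non-trivial
and $\Sigma_1$-elementary. Let $\lambda = \sup_{n \in \omega} j^n(\crit(j))$. Then
there is no well-orderable set $Y$ with $j \restrict \lambda \in j(Y)$.
\end{theorem}

\begin{proof}
Let $h = j \restrict \lambda$. As $j(\lambda) = \lambda$, this is an injection
from $\lambda$ to $\lambda$, and it is a set by Separation. Suppose that
$h \in j(Y)$ with $Y$ well-orderable, and let
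\[ X = \{ x \in Y : x \textit{ is an injection from } \lambda
\textit{ to } \lambda \}. \]
The defining condition is $\Sigma_0$ in the fixed parameter $\lambda$, so
$h \in j(X)$.

Take $g$ as in Lemma \ref{labels}. By $\Sigma_0$-elementarity, $t = j(g)(h)$ is a
function from $\omega$ to $\ran(h)$. Setting $s = h^{-1} \circ t$ and using
(\ref{sequences}), we have
\[ j(g)(h) = h \circ s = j \circ s = j(s). \]
So, by Lemma \ref{pull back}, $h = j(x)$ for some $x \in X$.

For every $\alpha \in \lambda$, the ordinal $j(\alpha) = h(\alpha)$ is a value of
$j(x)$, and so $\alpha$ is a value of $x$. Thus $x$ maps onto $\lambda$, and
therefore $h = j(x)$ maps onto $j(\lambda) = \lambda$. In particular
$\crit(j) \in \ran(j)$, contradicting Proposition \ref{critical}.
\end{proof}

\begin{theorem}\label{main}
If $V \models (\ZFCrep)_j$ and $j : V \rightarrow V$ is cofinal and
$\Sigma_0$-elementary, then $j$ is the identity.
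\end{theorem}

\begin{proof}
By Proposition \ref{sigma one}, $j$ is $\Sigma_1$-elementary. If $j$ were
non-trivial, cofinality would give a set $Y$ with
$j \restrict \lambda \in j(Y)$. Since $Y$ can be well-ordered, this contradicts
Theorem \ref{missed}.
\end{proof}

\noindent Every model of $\ZFC^-_j$ satisfies $(\ZFCrep)_j$. Hence Matthews's
theorem follows, as do his variant assuming the Dependent Choice Schemes and
Hayut's strengthening.

\begin{remark}
Granted large cardinals, neither cofinality nor the Well-Ordering Principle can
be omitted from Theorem \ref{main}. Under $\mathrm{I}_1$ there is a non-trivial
elementary $j : H_{\lambda^+} \rightarrow H_{\lambda^+}$ \cite{mat}, and Theorem
\ref{missed} shows that $j \restrict \lambda$ witnesses its failure to be cofinal.
Under $\mathrm{I}_0$ there is a transitive model of $(\ZFrep)_j$, even with
Collection, in which $j$ is non-trivial, elementary and cofinal \cite{jeo}. In
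that model $j \restrict \lambda \in j(Y)$ for some $Y$, but no such $Y$ is
well-orderable.
\end{remark}

\end{document}
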